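\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{The optimal accuracy of local digital algorithms\\ for intrinsic volumes of $r$-regular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $r$-regular set in $\R^d$ is observed on a lattice with spacing $a$, and its intrinsic volume $V_k$, $1\le k\le d-1$, is estimated by a weighted sum of $n\times\dots\times n$ configuration counts. We determine the smallest possible worst case error for all $n$ and $a\le r$, up to constants depending only on $d$. With $m=d-k$, it has order
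\[
\min\big\{1,\ n^{-2}+a/r+(r/a)^{m-1}n^{-m(m+3)}\big\}.
\]
We also find the critical growth of the window for multigrid convergence. For the integrated mean curvature in any dimension $d\ge3$, windows growing faster than $a^{-1/10}$ suffice, and windows growing more slowly fail for every choice of weights. The optimal algorithm computes a mixed volume that is insensitive to the boundary in those directions that the lattice resolves poorly.

\medskip\noindent
\textbf{Keywords} Binary image $\cdot$ Local algorithm $\cdot$ Multigrid convergence $\cdot$ Intrinsic volumes $\cdot$ $r$-regular sets $\cdot$ Geometry of numbers

\smallskip\noindent
\textbf{Mathematics Subject Classification} 94A08 $\cdot$ 28A75 $\cdot$ 52A39 $\cdot$ 11H06
\end{abstract}

\section{Introduction}
A binary image of an object $X\subseteq\R^d$ records which points of a lattice $a\Z^d$ belong to $X$. From it one would like to read off the surface area, the integrated mean curvature and the other intrinsic volumes $V_k(X)$. The usual method is to move a window of $n\times\dots\times n$ lattice points across the image and to add up weights that depend only on the pattern in the window \cite{OM}. Such an algorithm is called local. It is multigrid convergent if its output tends to $V_k(X)$ as $a\to0$.

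For a fixed window, the known results are mainly negative. See Tajine and Daurat \cite{TD} for length, Ziegel and Kiderlen \cite{ZK} for surface area, and Kampf \cite{Kampf} for unions of polytopes. Smoothness of the boundary does not remove the difficulty. Extending an asymptotic formula of Kiderlen and Rataj \cite{KR}, Svane \cite{Sv1} showed that for $d\ge3$ and $n=2$, every estimator of $V_{d-2}$ with homogeneous weights is asymptotically biased on the class of $r$-regular sets. In \cite{Sv2} she proved this for $V_{d-1}$ and $V_{d-2}$ and every fixed $n$.

Convergent algorithms look at more pixels as the resolution improves. For the length of plane curves, growing windows were studied by Daurat, Tajine and Zouaoui and by Mazo and Baudrier, see \cite{MB}. The curvature estimators of Coeurjolly, Lachaud and Levallois \cite{CLL} use $n$ of order $a^{-2/3}$. The Voronoi estimators of Hug, Kiderlen and Svane \cite{HKS} cover all intrinsic volumes and use a radius independent of $a$, so that $n$ has order $a^{-1}$. With no restriction on the window, persistent homology gives an error of order $a$, as shown by Edelsbrunner and Pausinger \cite{EP} for $V_1$ and by Cohen-Steiner and Commaret \cite{CC} for all $V_k$.

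These results leave open how large the window has to be, and how accurate an algorithm with a given window can be. We answer both questions. Put $m=d-k$. Let $\Er^d_k(n,r/a)$ be the smallest number $\eta$, in the sense of an infimum, such that some algorithm with window size $n$ has error at most $\eta\, r^{1-m}\Ha^{d-1}(\partial X)$ for every $r$-regular set $X$. The weights may depend on $a$ and $r$ in any way. The factor $r^{1-m}\Ha^{d-1}(\partial X)$ is, up to a constant, the a priori bound on $|V_k(X)|$.

\begin{theorem}\label{main}
Let $1\le k\le d-1$. For all $n\ge1$ and $0<a\le r$,
\[
\Er^d_k(n,r/a)\ \asymp\ \min\Big\{1,\ \frac1{n^2}+\frac ar+\Big(\frac ra\Big)^{m-1}\frac1{n^{m(m+3)}}\Big\},
\]
with constants depending only on $d$.
\end{theorem}

Thus the best rate $a/r$ is attained exactly when $n$ is at least of order $(r/a)^{1/2}$. Convergence starts much earlier. The worst case error can be made to tend to zero if and only if $a^{\gamma}n\to\infty$, where
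\[
\gamma=\frac{m-1}{m(m+3)}.
\]
For the surface area $\gamma=0$, for the integrated mean curvature $\gamma=1/10$, and always $\gamma\le1/9$. In a window this small, the boundary stays within a vanishing fraction of a pixel of its tangent plane.

Theorem \ref{main} allows the worst set to change with $a$. The same exponent governs convergence for each fixed set.

\begin{theorem}\label{main2}
Let $1\le k\le d-2$, and let a window size $n(a)$ be given for each $a>0$.
\begin{enumerate}
\item[(i)] If $a^\gamma n(a)\to\infty$ as $a\to0$, there are local algorithms with these window sizes that converge to $V_k(X)$ for every $r>0$ and every $r$-regular set $X$.
\item[(ii)] If $\liminf_{a\to0}a^\gamma n(a)=0$, then for any local algorithms with these window sizes and any $r>0$, convergence fails for some $r$-regular set.
\end{enumerate}
\end{theorem}

Theorem \ref{main2} does not decide the borderline case $0<\liminf a^\gamma n(a)<\infty$. We also make no attempt to obtain good constants.

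The exponent has an arithmetic origin. A window locates a nearly flat boundary very precisely, unless the normal is close to the direction of a short integer vector. The directions of the vectors of length up to a small multiple of $n^m$ behave like a set of dimension $m-1$, and this allows us to replace $V_k$ by a nearby mixed volume whose first variation vanishes near all of them. For the lower bound, we show that an algorithm which is accurate on balls must react noticeably to a change of one pixel in some nearly flat configuration. That change can then be repeated all over a flat face.

Section \ref{prelim} fixes the definitions. The mixed volume is constructed in Section \ref{mixed} and used in Section \ref{upper} to prove the upper bound in Theorem \ref{main}. The lower bound is proved in Sections \ref{flat} and \ref{balls}. Section \ref{multi} contains the proof of Theorem \ref{main2}.

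\section{Local estimators and their worst case error}\label{prelim}
Throughout, $1\le k\le d-1$ and $m=d-k$. We write $A\lesssim B$ or $A=O(B)$ when the implied constant depends only on $d$, and $A\asymp B$ when $A\lesssim B\lesssim A$. The closed ball with centre $x$ and radius $t$ is $B(x,t)$, the volume of the unit ball in $\R^m$ is $\kappa_m$, and $\hat q=q/|q|$.

\begin{definition}
A non-empty compact set $X\subseteq\R^d$ is $\rho$-regular if every point of $\partial X$ lies in two balls of radius $\rho$, one contained in $X$ and one whose interior misses $X$.
\end{definition}

We use the following standard facts, see \cite{Federer}. The boundary of such a set is a $C^1$ hypersurface, and its outer unit normal $\nu$ is Lipschitz with $|D\nu|\le1/\rho$ almost everywhere. The map $(x,t)\mapsto x+t\nu(x)$ is a bi-Lipschitz parametrization by $\partial X\times[-\rho/2,\rho/2]$ of the points within distance $\rho/2$ of $\partial X$. If $\sigma_j$ is the $j$th elementary symmetric function of the eigenvalues, then
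\begin{equation}\label{Vk}
V_k(X)=\frac1{m\kappa_m}\int_{\partial X}\sigma_{m-1}(D\nu)\,d\Ha^{d-1}.
\end{equation}
For $x\in\partial X$ put $\lambda_x(y)=\langle y-x,\nu(x)\rangle$. The two balls at $x$ show that
\begin{equation}\label{twoballs}
\lambda_x(y)\le\frac{|y-x|^2}{2\rho}\quad\text{for }y\in X,\qquad
\lambda_x(y)\ge-\frac{|y-x|^2}{2\rho}\quad\text{for }y\notin X.
\end{equation}

Lattice points in $X$ are called black, and the others white. Let $\Omega_n=\{0,\dots,n-1\}^d$.

\begin{definition}
An $n$-local algorithm is a function of bounded sets of the form
\[
W(X)=\sum_{z\in\Z^d}w\big((X-z)\cap\Omega_n\big),
\]
where the weight $w$ is a real function on the subsets of $\Omega_n$ with $w(\emptyset)=0$. At lattice distance $a$, it estimates $V_k(X)$ by $a^kW(X/a)$.
\end{definition}

Since $W$ may be chosen anew for each $a$, the factor $a^k$ is no restriction. An $n$-local algorithm is also $(n+1)$-local. Averaging the weights over the symmetries of the cube, as in \cite{Sv1}, does not increase the error defined next, so it is immaterial whether such symmetry is required.

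We say that $W$ has \emph{error at most $\eta$ on $\rho$-regular sets} if
\begin{equation}\label{err}
|W(X)-V_k(X)|\le\eta\,\rho^{1-m}\Ha^{d-1}(\partial X)
\end{equation}
for all $\rho$-regular $X$. The infimum of such $\eta$ over all $n$-local $W$ is $\Er^d_k(n,\rho)$. By scaling, this agrees with the description in the introduction for $\rho=r/a$. Hence we work on $\Z^d$ until Section \ref{multi}. Taking $W=0$ in \eqref{err} and using \eqref{Vk} gives $\Er^d_k\lesssim1$.

The mean over translations,
\begin{equation}\label{mean}
\overline W(X)=\int_{[0,1)^d}W(X-x)\,dx=\int_{\R^d}w\big((X-x)\cap\Omega_n\big)\,dx,
\end{equation}
satisfies \eqref{err} whenever $W$ does.

\section{Mixed volumes adapted to the lattice}\label{mixed}
Given $\beta\ge1$ and a large number $N$, we attach to each $q\in\Z^d\setminus\{0\}$ the cap
\[
U_q=\Big\{u\in S^{d-1}\ \Big|\ |u-\hat q|<\frac{\beta}{N|q|}\Big\}.
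\]
In this section the constants may also depend on $\beta$, which will later be fixed in terms of $d$. The main result of the section is the following.

\begin{proposition}\label{g}
There is a constant $c_1>0$ such that for all sufficiently large $N$ there are smooth, positively $1$-homogeneous functions $g_1,\dots,g_m$ on $\R^d\setminus\{0\}$ with these properties:
\begin{enumerate}
\item[(i)] $|g_j-1|\lesssim N^{-2}$ and $|D^2g_j|\lesssim1$ on $S^{d-1}$.
\item[(ii)] If $q\in\Z^d$ and $0<|q|\le c_1N^m$, then at least one $g_j$ agrees on $U_q$ with a linear function.
\end{enumerate}
\end{proposition}

We need two lemmas. Suppose a finite set has been coloured. An $s$-chain is a sequence of points of one colour with steps of length at most $s$, and an $s$-cluster is a maximal set of points joined by such chains. The set is \emph{$(s,D)$-colourable} if it has a colouring with $m$ colours in which all $s$-clusters have diameter at most $D$. The first lemma uses the proof of the finite union theorem for asymptotic dimension \cite{BD}.

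\begin{lemma}\label{colour}
There are constants $A\ge1$ and $M\ge A+3$, depending only on $d$, with the following property. Let $0<\theta\le1/(2M)$, and let $E\subseteq S^{d-1}$ be a finite set in which every subset of diameter at most $M\theta$ spans a linear space of dimension at most $m$. Then $E$ is $(8\theta,A\theta)$-colourable.
\end{lemma}

\begin{proof}
Give a point of $\R^{m-1}$ a colour $j\in\{1,\dots,m\}$ such that none of its coordinates is within distance $s$ of $3js+3ms\Z$. This is possible because each coordinate excludes at most one $j$. Every $s$-chain then stays in a cube of side $3ms$. A subset of $E$ of diameter at most $M\theta\le1/2$ lies in a small cap of an $(m-1)$-sphere, which embeds in $\R^{m-1}$ with distortion at most $2$. Such a subset is therefore $(s,C_0s)$-colourable for every $s$, where $C_0=C_0(d)$.

Tile $\R^d$ by half-open cubes of side $M\theta/\sqrt d$ and sort them into $2^d$ classes by the parities of their indices. Two cubes of one class are at least $M\theta/\sqrt d$ apart. So $E$ is a disjoint union of $2^d$ sets, each $(s,C_0s)$-colourable for all $s<M\theta/\sqrt d$.

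If $E'$ is $(s,D)$-colourable and a disjoint set $E''$ is $(D+2s,D')$-colourable, then $E'\cup E''$ is $(s,D'+2D+2s)$-colourable. Indeed, each run of an $s$-chain inside $E'$ has diameter at most $D$, and deleting these runs leaves a $(D+2s)$-chain in $E''$. Take $s=8\theta$ and add the $2^d$ sets one by one. The successive diameter bounds are
\[
D_1=C_0s,\qquad D_{i+1}=(C_0+1)(D_i+2s)+D_i.
\]
The last one is $A\theta$ with $A=A(d)$, and every step is permitted if $M=\sqrt d\,(A+17)$.
\end{proof}

Call $q\in\Z^d\setminus\{0\}$ \emph{essential} if there is no $p\in\Z^d\setminus\{0\}$ with $|p|\le|q|/2$ and $|\hat p-\hat q|\le\beta/(2N|p|)$. If such a $p$ exists, then $U_q\subseteq U_p$. By induction, every $U_q$ lies in the cap of an essential vector that is no longer than $q$.

\begin{lemma}\label{overlap}
Let $N\ge\beta$, $B\ge\beta$ and $u\in S^{d-1}$. The number of essential $q$ with $|u-\hat q|\le B/(N|q|)$ is bounded in terms of $d$ and $B/\beta$.
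\end{lemma}

\begin{proof}
Take finitely many such vectors and let $q$ be the longest. Each of them, say $q'$, satisfies $|\hat q'-\hat q|\le2B/(N|q'|)$. So they all lie in the centred cylinder with axis $\R q$, radius $2B/N$ and height $2|q|$. Cut this cylinder into boundedly many pieces of height at most $|q|/4$ and cross-sectional diameter at most $\beta/(4N)$. Suppose one piece contains two lattice points, and let $p$ be their difference, with the sign chosen so that $\langle p,q\rangle\ge0$. Then $|p|\le|q|/2$ and $|\hat p-\hat q|\le2\dist(\hat p,\R q)\le\beta/(2N|p|)$. This is impossible because $q$ is essential.
\end{proof}

\begin{proof}[Proof of Proposition \ref{g}]
Let $\Lambda=A+5$ and $\theta_i=\beta\Lambda^{-i}/N$ for $i\ge0$, so that
\begin{equation}\label{geom}
\sum_{l>i}(A+4)\theta_l=\theta_i.
\end{equation}
Let $E_i$ be the set of directions of the essential $q$ with $\Lambda^i\le|q|<\Lambda^{i+1}$ and $|q|\le c_1N^m$. For these $q$, the cap $U_q$ has radius at most $\theta_i$. Only finitely many $E_i$ are non-empty.

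We check that Lemma \ref{colour} applies to $E_i$ and $\theta_i$, by a variant of the simplex lemma of Diophantine approximation \cite{KTV}. Suppose $\hat q_0,\dots,\hat q_m\in E_i$ are within distance $M\theta_i$ of each other. Then each $q_l$ is within distance $M\Lambda\beta/N$ of the line $\R q_0$. Splitting the $q_l$ into components along and across this line gives
\[
|q_0\wedge\dots\wedge q_m|\le(m+1)c_1N^m\Big(\frac{M\Lambda\beta}N\Big)^m+\Big(\frac{M\Lambda\beta}N\Big)^{m+1}<1
\]
for $c_1$ small and $N$ large. The wedge product has integer coordinates, so it vanishes. Thus each $E_i$ has a colouring whose $8\theta_i$-clusters have diameter at most $A\theta_i$.

Fix a colour $j$. For each cluster $Z\subseteq E_i$ of this colour, choose a point $u_Z\in Z$ and a smooth $0$-homogeneous function $\chi_Z$. On the sphere, $\chi_Z$ is to equal $1$ within distance $2\theta_i$ of $Z$, vanish beyond distance $3\theta_i$, and satisfy $|D^l\chi_Z|\lesssim\theta_i^{-l}$ for $l\le2$. For fixed $i$, these functions have disjoint supports. Starting from $g^{(-1)}(u)=|u|$, define
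\[
g^{(i)}=g^{(i-1)}-\sum_Z\chi_Z\,\big(g^{(i-1)}-L_Z\big),\qquad L_Z(u)=\langle\nabla g^{(i-1)}(u_Z),u\rangle,
\]
where $Z$ runs over the clusters of colour $j$ in $E_i$. Let $g_j$ be the function obtained after the last step.

By Euler's relation, $g^{(i-1)}-L_Z$ and its gradient vanish at $u_Z$. A unit vector $u$ in the support of $\chi_Z$ satisfies $|u-u_Z|\le(A+3)\theta_i$. Hence Taylor's formula gives
\begin{equation}\label{hess}
\theta_i^{-2}|g^{(i)}(u)-g^{(i-1)}(u)|+|D^2g^{(i)}(u)|\lesssim\max\big\{|D^2g^{(i-1)}(u')|\ \big|\ u'\in S^{d-1},\ |u'-u|\le(A+3)\theta_i\big\}.
\end{equation}
If $\dist(u,E_i)>3\theta_i$, then $g^{(i)}=g^{(i-1)}$ near $u$. To bound the Hessian of any of the functions at $u$, go backwards through the steps and apply \eqref{hess} only when the current point is within $3\theta_i$ of $E_i$. By \eqref{geom}, the point reached at step $i$ is within $\theta_i$ of $u$. So \eqref{hess} is applied only for those $i$ with $\dist(u,E_i)\le4\theta_i$. By Lemma \ref{overlap} with $B=4\Lambda\beta$, there are $O(1)$ such $i$. Thus all $g^{(i)}$ have uniformly bounded Hessians on the sphere, and \eqref{hess} gives $|g_j-1|\lesssim\sum_i\theta_i^2\lesssim N^{-2}$. This proves (i).

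For (ii) we may assume that $q$ is essential. Suppose $\hat q\in E_i$ has colour $j$. Then $g^{(i)}$ equals a linear function $L$ on the open cap of radius $2\theta_i$ about $\hat q$. If $g^{(l-1)}=L$ on a concentric open cap of radius $t$, then $g^{(l)}=L$ on the one of radius $t-(A+4)\theta_l$. This is because every cluster $Z\subseteq E_l$ affecting the smaller cap has $u_Z$ in the larger one, and so $L_Z=L$. By \eqref{geom}, $g_j=L$ on the cap of radius $\theta_i$, which contains $U_q$.
\end{proof}

For $\R^d$-valued differential forms, write $\det(\alpha_1,\dots,\alpha_d)=\sum_\pi\operatorname{sgn}(\pi)\,\alpha_{1,\pi(1)}\wedge\dots\wedge\alpha_{d,\pi(d)}$. On $\R^d\times(\R^d\setminus\{0\})$, with coordinates $(y,u)$, consider the $(d-1)$-form
\[
\omega=\frac1{\kappa_m\,m!\,k!}\det\big(\nabla g_1(u),\,d\nabla g_2(u),\dots,d\nabla g_m(u),\,dy,\dots,dy\big),
\]
where $dy$ occurs $k$ times. Its differential is obtained by replacing the first column by $d\nabla g_1(u)$. Let $\Phi(X)$ be the integral over $\partial X$ of the pull-back of $\omega$ by $x\mapsto(x,\nu(x))$. If $X$ is convex and the $g_j$ are support functions, this is a multiple of a mixed volume \cite{Schneider}. We shall apply Stokes' theorem to Lipschitz maps, which is justified by smoothing.

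\begin{lemma}\label{Phi}
If $X$ is $\rho$-regular, then $|\Phi(X)-V_k(X)|\lesssim N^{-2}\rho^{1-m}\Ha^{d-1}(\partial X)$.
\end{lemma}

\begin{proof}
The functional $\Phi$ is linear in each $g_j$ and symmetric in $g_2,\dots,g_m$. With $P_j=\nabla g_j\circ\nu$,
\[
d\det(P_1,P_2,dP_3,\dots)=\det(P_1,dP_2,dP_3,\dots)-\det(P_2,dP_1,dP_3,\dots),
\]
so by Stokes' theorem it is symmetric in all the $g_j$.

Homogeneity gives $D^2g_j(u)u=0$. Hence all columns but the first are tangent to $\partial X$, and the first may be replaced by its normal part $g_1(\nu)\nu$. This has two consequences. If all $g_j(u)=|u|$, then $\Phi(X)$ reduces to \eqref{Vk}. And if the $g_j$ have bounded Hessians on the sphere for $j\ge2$, then $|\Phi(X)|\lesssim\max_{S^{d-1}}|g_1|\,\rho^{1-m}\Ha^{d-1}(\partial X)$. Now replace the $g_j$ by $|u|$ one at a time, each time moving the difference to the first position, and use Proposition \ref{g}(i).
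\end{proof}

\section{An optimal local algorithm}\label{upper}
The upper bound in Theorem \ref{main} will follow from the next result. Note that the weights depend on neither $a$ nor $r$, so they are homogeneous in the sense of \cite{Sv1}.

\begin{theorem}\label{alg}
There is a constant $N_0=N_0(d)$ such that for each integer $N\ge N_0$ there is a $(4N+1)$-local algorithm $W_N$ whose error on $\rho$-regular sets is
\[
O\big(N^{-2}+N^2\rho^{-2}+\rho^{m-1}N^{-m(m+3)}\big)\qquad\text{for all }\rho\ge N_0N.
\]
\end{theorem}

The algorithm fits a hyperplane in each window, glues these into a hypersurface, and evaluates $\Phi$ on the result. Call $z\in\Z^d$ \emph{mixed} if $B(z,N/2)$ contains both black and white lattice points. For mixed $z$, choose among the affine functions $\ell$ with $|\nabla\ell|=1$ one that minimizes
\[
\tau_z(\ell)=\max\Big\{\max_{y\in B(z,N)\text{ black}}\ell(y),\ \max_{y\in B(z,N)\text{ white}}\big(-\ell(y)\big)\Big\},
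\]
and call it $\ell_z$. The choice is made once for each pattern, so that it commutes with lattice translations. If $z$ is not mixed, let $\ell_z$ be the constant $-1$ if $z$ is black and $+1$ if $z$ is white.

Let $(\pi_z)_{z\in\Z^d}$ be a smooth partition of unity consisting of the translates of one non-negative function, with $\pi_z$ supported in $B(z,N/8)$ and $\sum_z|D^l\pi_z|\lesssim N^{-l}$ for $l\le2$. Put
\[
f=\sum_z\pi_z\ell_z .
\]
To $z$ we assign the integral over $\{f=0\}\cap(z+[0,1)^d)$, oriented by $\nabla f$, of the pull-back of $\omega$ by $y\mapsto(y,\nabla f(y))$. If $f$ and $\nabla f$ have a common zero in the closed cube, we assign $0$ instead. This number depends only on the pattern in $z+[-2N,2N]^d$, and it is $0$ if that pattern is all white. The sum over $z$ is therefore a $(4N+1)$-local algorithm $W_N$.

For the analysis, let $X$ be $\rho$-regular with $\rho\ge N_0N$. We take $N_0$ large whenever necessary. The flatness theorem of Khinchine, see \cite{KL}, provides $F=F(d)\ge1$ such that every convex body $K$ with $K\cap\Z^d=\emptyset$ satisfies $\max_{x,x'\in K}\langle q,x-x'\rangle\le F$ for some $q\in\Z^d\setminus\{0\}$. For $u\in S^{d-1}$ let
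\[
Q(u)=\min\big\{|q|\ \big|\ q\in\Z^d\setminus\{0\},\ \dist(q,\R u)\le5F/N\big\},
\]
which is finite by Minkowski's theorem.

\begin{lemma}\label{cyl}
Every cylinder with axis parallel to $u$, radius $N/10$ and height $3F/Q(u)$ contains a lattice point.
\end{lemma}

\begin{proof}
Otherwise some $q\in\Z^d\setminus\{0\}$ has $\frac N5\dist(q,\R u)+\frac{3F}{Q(u)}|\langle q,u\rangle|\le F$. The first term forces $\dist(q,\R u)\le5F/N\le1/2$. Hence $|\langle q,u\rangle|\ge|q|/2\ge Q(u)/2$, and the second term exceeds $F$.
\end{proof}

The precision with which the image determines the boundary near $x\in\partial X$ is measured by
\[
\delta=\delta(x)=\frac1{Q(\nu(x))}+\frac{N^2}\rho .
\]
Note that $\delta\le2N/N_0$. The constants in the next two lemmas do not involve $\beta$.

\begin{lemma}\label{fit}
If $x\in\partial X$ and $z$ is mixed with $|z-x|\le N/2$, then $|\ell_z-\lambda_x|\lesssim\delta$ on $B(z,N)$ and $|\nabla\ell_z-\nu(x)|\lesssim\delta/N$.
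\end{lemma}

\begin{proof}
Put $\tau=2N^2/\rho$. By \eqref{twoballs}, $\tau_z(\ell_z)\le\tau_z(\lambda_x)\le\tau$. Let $y_0$ be the projection of $z$ onto the tangent plane $T=\{\lambda_x=0\}$, and let $v$ be the component of $\nabla\ell_z$ parallel to $T$.

Take $y\in T\cap B(y_0,N/4)$. Lemma \ref{cyl} gives lattice points $y^+$ and $y^-$ whose projections onto $T$ are within $N/10$ of $y$ and which satisfy $2\tau\le\pm\lambda_x(y^\pm)\lesssim\delta$. They lie in $B(z,N)$, and by \eqref{twoballs}, $y^+$ is white and $y^-$ is black. Thus $\ell_z(y^+)\ge-\tau$ and $\ell_z(y^-)\le\tau$. It follows that $|\ell_z(y)|\le|v|N/10+O(\delta)$. Maximizing over $y$ gives
\[
|\ell_z(y_0)|+|v|N/4\le|v|N/10+O(\delta).
\]
So $|\ell_z(y_0)|\lesssim\delta$ and $|v|\lesssim\delta/N$. As $|\nabla\ell_z|=1$, the two claims hold either for $\ell_z$ or for $-\ell_z$. The second case is excluded, because a lattice point nearest to $y_0+\frac N4\nu(x)$ is white and therefore has $\ell_z\ge-\tau$.
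\end{proof}

\begin{lemma}\label{f}
For $x\in\partial X$ and $y\in B(x,N/4)$,
\[
|f(y)-\lambda_x(y)|\lesssim\delta,\qquad|\nabla f(y)-\nu(x)|\lesssim\delta/N,\qquad|D^2f(y)|\lesssim\delta/N^2 .
\]
Moreover, $f$ has no zeros at distance greater than $N/4$ from $\partial X$.
\end{lemma}

\begin{proof}
If $|z-y|\le N/8$, then $B(z,N/2)\supseteq B(x,N/8)$, so $z$ is mixed and Lemma \ref{fit} applies. The estimates follow by differentiating $f-\lambda_x=\sum_z\pi_z(\ell_z-\lambda_x)$.

Now let $y\in X$ have distance greater than $N/4$ from $\partial X$, and let $|z-y|\le N/8$. Then $z$ is black. If $z$ is not mixed, then $\ell_z(y)=-1$. If it is mixed, choose $x\in\partial X\cap B(z,N/2)$. Applying \eqref{twoballs} to the point $y+\frac N4\nu(x)\in X$ gives $\lambda_x(y)\le-N/4+N^2/(2\rho)$, so $\ell_z(y)<0$ by Lemma \ref{fit}. Hence $f(y)<0$. In the same way $f(y)>0$ if $y\notin X$.
\end{proof}

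We compare $W_N(X)$ with $\Phi(X)$ by a homotopy of normal bundles. This is the usual method for proving stability of curvature measures \cite{Fu,CM,LRT}.

\begin{proof}[Proof of Theorem \ref{alg}]
By Lemma \ref{f}, the function $t\mapsto f(x+t\nu(x))$ has derivative at least $1/2$ on $[-N/4,N/4]$ and has exactly one zero $s(x)$ there, with $|s(x)|\lesssim\delta$. The function $s$ is Lipschitz, and $p(x)=x+s(x)\nu(x)$ is an orientation preserving bi-Lipschitz map of $\partial X$ onto the smooth hypersurface $\{f=0\}$. Differentiating $f\circ p=0$ along a unit tangent vector $e$ gives
\[
\langle\nabla f(p),e+sD\nu(e)\rangle+Ds(e)\langle\nabla f(p),\nu\rangle=0 .
\]
Since $e+sD\nu(e)$ is orthogonal to $\nu$, it follows that $|Ds|\lesssim\delta/N$ almost everywhere.

Define $\Gamma=(y,u)$ on $\partial X\times[0,1]$ by
\[
y=x+ts(x)\nu(x),\qquad u=(1-t)\nu(x)+t\nabla f(p(x)).
\]
By Stokes' theorem, $|W_N(X)-\Phi(X)|\le\int|\Gamma^*d\omega|$. Lemma \ref{f} and the inequality $1/\rho\le\delta/N^2$ give, almost everywhere,
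\begin{gather*}
|\partial_ty|\lesssim\delta,\qquad|D_xy|\lesssim1,\qquad|\langle u,D_xy\rangle|\lesssim\delta/N,\\
|u-\nu|+|\partial_tu|\lesssim\delta/N,\qquad|D_xu|\lesssim\delta/N^2 .
\end{gather*}

Evaluate $\Gamma^*d\omega$ on $\partial_t$ and an orthonormal frame of $\partial X$. The result is a linear combination of determinants, each with $m$ columns that are derivatives of the $\nabla g_j(u)$ and $k$ columns that are derivatives of $y$. Exactly one column is a $t$-derivative. If that column is $\partial_ty$, the determinant is $O(\delta(\delta/N^2)^m)$. Otherwise we expand along the direction of $u$. The first $m$ columns are orthogonal to $u$, so the determinant is $O((\delta/N)^2(\delta/N^2)^{m-1})$. In both cases
\begin{equation}\label{dom}
|\Gamma^*d\omega|\lesssim\delta^{m+1}N^{-2m}.
\end{equation}

Suppose that $Q=Q(\nu(x))\le\min\{c_1N^m,\rho/N^2\}$. Then $\delta\le2/Q$, so $|\hat u-\nu(x)|\lesssim1/(NQ)$. A vector $q$ attaining the minimum in the definition of $Q$ satisfies $|\hat q-\nu(x)|\le10F/(NQ)$, if its sign is chosen properly. The constants here are independent of $\beta$, so we can fix $\beta=\beta(d)$ such that $\hat u\in U_q$. By Proposition \ref{g}(ii), some $g_j$ is then linear near $u$, and $\Gamma^*d\omega$ vanishes at $(x,t)$.

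At all other points $\delta\lesssim N^{-m}+N^2/\rho$, and \eqref{dom} yields
\[
|W_N(X)-\Phi(X)|\lesssim\big(N^{-m(m+3)}+N^2\rho^{-m-1}\big)\Ha^{d-1}(\partial X).
\]
Adding the bound of Lemma \ref{Phi} completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Let $\rho=r/a$ and $N=\min\{\lfloor(n-1)/4\rfloor,\lfloor\sqrt\rho\rfloor\}$. If $N<N_0$, then $n^{-2}+\rho^{-1}\gtrsim1$, and the bound $\Er^d_k\lesssim1$ suffices. Otherwise $\rho\ge N^2\ge N_0N$, so Theorem \ref{alg} applies, and $N^2\rho^{-2}\le\rho^{-1}$. If $N=\lfloor(n-1)/4\rfloor$, this is the claimed bound. If $N=\lfloor\sqrt\rho\rfloor$, all three terms are $O(\rho^{-1})$.
\end{proof}

\section{Lower bounds from flat faces}\label{flat}
Fix a $2$-regular convex body $K$ that coincides with the halfspace $\{x_d\le0\}$ inside $B(0,10d)$. For a $C^2$ function $\varphi$ supported in the unit ball of $\R^{d-1}$, let $K(\varphi)$ be obtained from $K$ by replacing the flat face with the graph of $\varphi$. There is a constant $c_0\in(0,1)$ such that $K(\varphi)$ is $1$-regular whenever $\|\varphi\|_{C^2}\le c_0$.

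\begin{proposition}\label{low1}
For all $n\ge1$ and $\rho\ge1$, we have $\Er^d_k(n,\rho)\gtrsim n^{-2}+\rho^{-1}$.
\end{proposition}

\begin{proof}
Fix a smooth, non-zero, radially non-increasing $\varphi\ge0$ supported in the open unit ball, with $\|\varphi\|_{C^2}\le c_0$. By the first variation formula \cite{Reilly}, the derivative of $V_k$ under a deformation with normal velocity $v$ is $\kappa_m^{-1}\int v\,\sigma_m(D\nu)\,d\Ha^{d-1}$. Hence, as $t\to0$,
\[
V_k(K(t\varphi))-V_k(K)=bt^{m+1}+O(t^{m+2}),\qquad b=\frac1{(m+1)\kappa_m}\int\varphi\,\sigma_m(-D^2\varphi).
\]
In terms of the radial variable $s$,
\[
\sigma_m(-D^2\varphi)=\frac1m\binom{d-2}{m-1}s^{2-d}\big(s^{k-1}(-\varphi')^m\big)'.
\]
Integration by parts shows that $b$ is a positive multiple of $\int s^{k-1}(-\varphi')^{m+1}ds$, so $b>0$.

For small $\eps$, choose $I\asymp\eps^{1-d}$ disjoint balls $B(y_i,\eps)$ in the unit ball of $\R^{d-1}$. Put $\varphi_\eps=\eps^2\sum_i\varphi((\cdot-y_i)/\eps)$ and $X_t=\rho K(t\varphi_\eps)$ for $0\le t\le1$. These sets are $\rho$-regular. Each bump is a copy of the graph of $t\eps\varphi$, dilated by $\rho\eps$, so
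\begin{equation}\label{bumps}
V_k(X_t)-V_k(X_0)=\rho^kI\eps^{d+1}\big(bt^{m+1}+O(\eps)\big),\qquad I\eps^{d+1}\asymp\eps^2.
\end{equation}
Let $W$ be $n$-local with error at most $\eta$. Then $W$ and $\overline W$ differ from $V_k$ by $O(\eta\rho^k)$ on each $X_t$.

First take $\eps=c\rho^{-1/2}$ with a small constant $c$. The bumps have height less than $1$, so $X_0$ and $X_1$ have the same image. By \eqref{bumps}, $\eta\gtrsim\rho^{-1}$.

It remains to treat $n^2\le\rho$, and we take $\eps=c/n$. Write $x=(x',x_d)$. The last integrand in \eqref{mean}, for $X=X_t$, is independent of $t$ outside the region $|x'|\le2d\rho$, $|x_d|\le2\rho$. Inside this region, a point $v\in\Omega_n$ belongs to $X_t-x$ exactly when
\[
x_d\le t\rho\,\varphi_\eps\big((x'+v')/\rho\big)-v_d .
\]
The first term on the right varies by less than $1$ as $v$ ranges over $\Omega_n$. For fixed $x'$, these $n^d$ thresholds can therefore be listed in an order that is non-decreasing for all $t\in[0,1]$ at once. They are affine in $t$ and lie in $(-2\rho,2\rho)$, so the integral over $x_d$ is affine in $t$. Thus
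\[
\overline W(X_0)-2\overline W(X_{1/2})+\overline W(X_1)=0 .
\]
By \eqref{bumps}, the same combination of the values of $V_k$ is $\gtrsim\rho^k\eps^2$. Hence $\eta\gtrsim n^{-2}$.
\end{proof}

\section{The lower bound for small windows}\label{balls}
The following proposition, together with Proposition \ref{low1}, completes the proof of Theorem \ref{main}.

\begin{proposition}\label{low2}
For all $n\ge1$ and $\rho\ge1$, we have $\Er^d_k(n,\rho)\gtrsim\min\{1,\rho^{m-1}n^{-m(m+3)}\}$.
\end{proposition}

We first reduce to $k=1$ by means of prisms, a device also used in \cite{Kampf,Sv1,Sv2}. Let $k\ge2$ and let $Y\subseteq\R^{d-1}$ be $2\rho$-regular. The set $Y^-=\{y\mid B(y,\rho)\subseteq Y\}$ has reach at least $2\rho$, so the Minkowski sum
\[
Y_L=(Y^-\times[0,L])\oplus B(0,\rho)\subseteq\R^d
\]
is $\rho$-regular. It consists of $Y\times[0,L]$ and two end pieces whose shapes do not depend on $L$. Given an $n$-local $W$ in $\R^d$, let $W'$ be the $n$-local algorithm in $\R^{d-1}$ with weights $w'(\xi)=w(\xi\times\{0,\dots,n-1\})$. For $L\ge n$, passing from $Y_L$ to $Y_{L+1}$ inserts one layer of windows lying inside the prism. By this and \eqref{Vk},
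\begin{equation}\label{prism}
W(Y_{L+1})-W(Y_L)=W'(Y),\qquad V_k(Y_{L+1})-V_k(Y_L)=V_{k-1}(Y).
\end{equation}
Divide \eqref{err} for $Y_L$ by $L$ and let $L\to\infty$ through the integers. This gives $\Er^{d-1}_{k-1}(n,2\rho)\le2^{m-1}\Er^d_k(n,\rho)$. The value of $m$ is unchanged, so it suffices to prove Proposition \ref{low2} for $k=1$.

For the rest of this section, $k=1$, $d=m+1$, and $W$ is $n$-local with $n\ge2$. Let $\Omega^*=\{-n+1,\dots,n-1\}^d\setminus\{0\}$. For $\xi\subseteq\Omega^*$, define the \emph{jump}
\[
J(\xi)=W(\xi\cup\{0\})-W(\xi).
\]
If a white point $z$ is turned black in any image, and $z+\xi$ is the set of black points in $z+\Omega^*$, then $W$ changes by $J(\xi)$. We call $\xi$ \emph{flat with normal} $q\in S^{d-1}$ if the hyperplane $q^\perp$ is spanned by vectors in $\Omega^*$ and
\[
\{v\in\Omega^*\mid\langle v,q\rangle<0\}\subseteq\xi\subseteq\{v\in\Omega^*\mid\langle v,q\rangle\le0\}.
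\]
Let $J_*$ be the maximum of $|J(\xi)|$ over all flat $\xi$. The next lemma shows that accuracy on flat faces forces $J_*$ to be small. The lemma after it shows that accuracy on balls forces $J_*$ to be large.

\begin{lemma}\label{repeat}
There is a constant $C_1$ with the following property. Let $\xi$ be flat with normal $q$, let $z_0\in\Z^d$ and $R\ge C_1n$, and let $X$ be a compact set that coincides with $\{x\mid\langle x-z_0,q\rangle\le0\}$ in $B(z_0,2R)$. Then arbitrarily $C^2$-small smooth perturbations of the face inside this ball produce two sets $X'$ and $X''$ with
\[
|W(X')-W(X'')|\gtrsim(R/n)^m|J(\xi)|.
\]
\end{lemma}

\begin{proof}
Every point of the hyperplane $z_0+q^\perp$ is within distance $O(n)$ of a lattice point in that hyperplane. So we can choose $I\gtrsim(R/n)^m$ lattice points $z_i$ in the face and in $B(z_0,R)$ such that the cubes $z_i+(\Omega^*\cup\{0\})$ are disjoint. They lie in the interior of $B(z_0,2R)$ if $C_1$ is large. A lattice point in the face can be turned white by an arbitrarily small dent, without affecting any other lattice point. Let $X'$ be obtained by making dents so that the black points in each $z_i+\Omega^*$ are exactly $z_i+\xi$. Let $X''$ have further dents at the $z_i$ themselves. Then $W(X')-W(X'')=IJ(\xi)$.
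\end{proof}

For $x\in\R^d$, put
\[
\xi(x)=\{v\in\Omega^*\mid|x+v|<|x|\}.
\]
This set is constant on each open cell of the arrangement of the hyperplanes $2\langle x,v\rangle+|v|^2=0$, $v\in\Omega^*$. The closed cells are polyhedra containing no line. Their vertices solve integer linear systems with coefficients $O(n)$ and right hand sides $O(n^2)$. By Cramer's rule, they lie in $B(0,R_0)$ with $R_0=C_2n^{m+2}$ for a constant $C_2\ge C_1$.

On an unbounded cell, $\xi=\xi(x)$ is flat. Indeed, the recession cone of the cell is
\[
\{q\mid\langle q,v\rangle\le0\text{ for }v\in\xi,\ \langle q,v\rangle\ge0\text{ for }v\in\Omega^*\setminus\xi\}.
\]
It is non-zero and contains no line, so it has an extreme ray. This ray is orthogonal to $d-1$ linearly independent vectors of $\Omega^*$, and its direction is a normal for $\xi$.

We now study $\overline W$ on large balls as a function of the inverse radius. For volumes of unions of large balls, a related expansion appears in \cite{Gorb}.

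\begin{lemma}\label{ball}
Let $\eta_0=\frac16(2m+2)^{-m}$, $0<\eps\le1$ and $R\ge(m+1)R_0$. Suppose that
\[
|\overline W(B(0,t))-V_1(B(0,t))|\le\eta_0V_1(B(0,t))
\]
for all $t$ in the intervals $[lR/i,(1+\eps)lR/i]$, where $l\in\{1,2\}$ and $1\le i\le m+1$. Then $J_*\ge c\,n^{-m(m+2)}$, where $c>0$ depends only on $d$ and $\eps$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $\eps$. For almost every translate of $\Z^d$, its points have distinct norms. Turning them black in order of increasing norm and averaging over the translates gives
\[
\overline W(B(0,t))=\int_{|x|\le t}J(\xi(x))\,dx .
\]
Choose a smooth $\psi\ge0$ supported in $(1,1+\eps)$ with $\int\psi=1$, and let $\Psi(x)=\int_{|x|/2}^{|x|}\psi(t)\,dt$. This function is smooth and vanishes unless $1<|x|<4$. For $s>0$ put
\[
G(s)=s^d\int\big(\overline W(B(0,2t/s))-\overline W(B(0,t/s))\big)\psi(t)\,dt=s^d\int_{\R^d}J(\xi(x))\Psi(sx)\,dx .
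\]
We claim that
\begin{equation}\label{Gm}
|G^{(m)}(s)|\lesssim J_*R_0^m\qquad\text{for }0<s\le1/R_0 .
\end{equation}

For these $s$, the bounded cells lie in $B(0,R_0)$ and contribute nothing. On the unbounded cells $|J(\xi(x))|\le J_*$. Subdivide each unbounded cell into sets $T=T_1+T_2$, where $T_1$ is a $j$-simplex spanned by vertices of the cell and $T_2$ is a $(d-j)$-dimensional simplicial cone in a complementary linear subspace. Such a subdivision is obtained by triangulating the cone over the cell in $\R^{d+1}$, using its extreme rays. Lebesgue measure on $T$ is $c_T\,dp\,de$, where $p\in T_1$, $e\in T_2$ and $c_T>0$ is a constant. Rescaling $e$ gives
\[
s^d\int_T\Psi(sx)\,dx=c_T\,s^j\int_{T_1}\int_{T_2}\Psi(sp+e)\,de\,dp .
\]
Since $|p|\le R_0$, only $|e|\le5$ contributes, and each $s$-derivative of $\Psi(sp+e)$ costs a factor $O(R_0)$. By Leibniz' rule and $s\le1/R_0$, the $m$th derivative of the last expression is at most a constant times
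\begin{align*}
R_0^{m-j}c_T\vol_j(T_1)\vol_{d-j}\big(T_2\cap B(0,5)\big)
&=R_0^{m-d}c_T\vol_j(T_1)\vol_{d-j}\big(T_2\cap B(0,5R_0)\big)\\
&\le R_0^{m-d}\vol_d\big(T\cap B(0,6R_0)\big).
\end{align*}
The sets $T$ have disjoint interiors, so summing over them proves \eqref{Gm}.

On the other hand, $V_1(B(0,t))$ is proportional to $t$. The hypothesis therefore gives
\[
|G(i/R)-b(i/R)^m|\le3\eta_0\,b\,(i/R)^m,\qquad1\le i\le m+1,
\]
where $b=V_1(B(0,1))\int t\psi(t)\,dt\ge V_1(B(0,1))$. The $m$th finite difference of $G$ at these $m+1$ points is thus at least
\[
bR^{-m}\big(m!-3\eta_02^m(m+1)^m\big)\ge\tfrac12bR^{-m}.
\]
This difference equals $R^{-m}G^{(m)}(s)$ for some $s\le(m+1)/R\le1/R_0$. By \eqref{Gm}, $J_*\gtrsim R_0^{-m}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{low2}]
If $\rho<R_0$, then $\rho^{m-1}n^{-m(m+3)}\lesssim n^{-2m-2}$, and Proposition \ref{low1} suffices. It also covers $n=1$. So let $n\ge2$ and $\rho\ge R_0$, and let $W$ have error at most $\eta$.

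Apply Lemma \ref{repeat} with $R=\rho$ to a rotated copy of $\rho K$. The sets $X'$ and $X''$ are $\rho$-regular, and their values of $V_1$ are arbitrarily close. Hence $(\rho/n)^mJ_*\lesssim\eta\rho$.

On balls with radius between $\rho$ and $4(m+1)\rho$, the relative error of $\overline W$ is $O(\eta)$. Thus either $\eta\gtrsim1$, or Lemma \ref{ball} applies with $R=(m+1)\rho$ and $\eps=1$. In the latter case
\[
\eta\gtrsim\rho^{m-1}n^{-m}J_*\gtrsim\rho^{m-1}n^{-m(m+3)}.\qedhere
\]
\end{proof}

\section{Multigrid convergence}\label{multi}
It remains to prove Theorem \ref{main2}. For part (ii), the test sets of Section \ref{balls} have to be combined into a single set. Svane used a related nested construction in \cite{Sv2} to show that multigrid convergence implies asymptotic unbiasedness.

\begin{proof}[Proof of Theorem \ref{main2}]
For (i), use $W_N$ with $N=\min\{\lfloor(n(a)-1)/4\rfloor,\lfloor a^{-1/2}\rfloor\}$ for small $a$. Then $aN\to0$ and $a^\gamma N\to\infty$. For each fixed $r$, Theorem \ref{alg} applies with $\rho=r/a$ once $a$ is small, and all three error terms tend to zero.

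For (ii), suppose that $a_j\to0$ and $a_j^\gamma n_j\to0$, that $W_j$ is $n_j$-local, and that
\[
\hat V_j(X):=a_j^kW_j(X/a_j)\to V_k(X)
\]
for all $r$-regular $X$. We may assume $n_j\ge2$. Since $\gamma\le1/(m+2)$, we have $a_jn_j^{m+2}\to0$.

\emph{Reduction to $k=1$.} Let $k\ge2$, let $Y\subseteq\R^{d-1}$ be $2r$-regular, and form the prisms $Y_L$ with $r$ in place of $\rho$. The functions $e_j(L)=\hat V_j(Y_L)-V_k(Y_L)$ tend to zero pointwise on $[1,3]$, and hence in measure. Put $h_j=a_j\lfloor1/a_j\rfloor$. Then there are $L_j\in[1,2]$ with $e_j(L_j)\to0$ and $e_j(L_j+h_j)\to0$. By \eqref{prism}, for large $j$,
\[
e_j(L_j+h_j)-e_j(L_j)=h_j\big(a_j^{k-1}W_j'(Y/a_j)-V_{k-1}(Y)\big).
\]
So the algorithms $W_j'$ converge to $V_{k-1}$ on all $2r$-regular sets. After repeating this and rescaling, we may assume $k=1$, $d=m+1$ and $r=1$.

\emph{The jumps are large.} Let $A_h$ be the set of $(x,t)\in\R^d\times(1,\infty)$ such that $\hat V_j$ has relative error at most $\eta_0$ on $B(x,t)$ for all $j\ge h$. These sets cover $\R^d\times(1,\infty)$. By Baire's theorem, the union $U$ of the interiors of their closures is open and dense. So is the projection $U'$ of $U$ onto the $t$-axis.

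Where $\partial B(x,t)$ misses $a_j\Z^d$, the value $\hat V_j(B(x,t))$ is locally constant, and for fixed $t$ this is the case for almost all $x$. At such points of the closure of $A_h$, the relative error is still at most $\eta_0$ for $j\ge h$. For large $j$, any given open set of centres $x$ contains a cube of side $a_j$. Hence each point of $U'$ has a neighbourhood such that, for all large $j$ and all $t$ in this neighbourhood, $\overline W_j$ has relative error at most $\eta_0$ on $B(0,t/a_j)$.

As $U'$ is open and dense, there is an $R>m+1$ with $lR/i\in U'$ for $l\in\{1,2\}$ and $1\le i\le m+1$. For a suitable $\eps>0$ and all large $j$, Lemma \ref{ball} applies to $W_j$ with $R/a_j$ in place of $R$. It gives flat configurations $\xi_j$, with normals $q_j$, whose jumps under $W_j$ have modulus at least $c\,n_j^{-m(m+2)}$. Here $c>0$ is independent of $j$. Passing to a subsequence, we may assume $q_j\to q$.

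\emph{Construction of the counterexample.} Move $K$ rigidly so that its flat face has outer normal $q$ and lies in a hyperplane $H$ that misses all the lattices $a_j\Z^d$. We keep the notation $K(\varphi)$, where $\varphi$ is now a function on $H$. Choose disjoint closed discs $Z_1,Z_2,\dots$ in the unit disc of the face, and let $8r_i$ be the radius of $Z_i$. We construct inductively indices $j_1<j_2<\cdots$ and smooth functions $\varphi_i$ supported in $Z_i$ such that
\begin{enumerate}
\item[(a)] $\|\varphi_i\|_{C^2}\le2^{-i}c_0$,
\item[(b)] no point of $a_{j_l}\Z^d$ with $l<i$ lies on or between $Z_i$ and the graph of $\varphi_i$ over $Z_i$,
\item[(c)] $|\hat V_{j_i}(K(\varphi_1+\dots+\varphi_i))|\ge i$.
\end{enumerate}
By the choice of $H$, (a) and (b) hold as soon as $\|\varphi_i\|_{C^2}$ is small enough.

Suppose $\varphi_1,\dots,\varphi_{i-1}$ have been chosen. For large $j$, take a point of $a_j\Z^d$ nearest to the centre of $Z_i$. The hyperplane through this point with normal $q_j$ is the graph of an affine function on $H$, which tends to zero in $C^2(Z_i)$ as $j\to\infty$. Multiply this function by a fixed cut-off that is supported in $Z_i$ and equals $1$ on the concentric disc of radius $4r_i$, and add the product to $\varphi_1+\dots+\varphi_{i-1}$. After scaling by $1/a_j$, the resulting set satisfies the hypothesis of Lemma \ref{repeat} for $\xi_j$, with radius $r_i/a_j$. The lemma yields two candidates for $\varphi_i$, both satisfying (a) and (b) if $j$ is large. Their estimates differ by at least a constant times
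\[
a_j\Big(\frac{r_i}{a_jn_j}\Big)^mn_j^{-m(m+2)}=r_i^m\,(a_j^\gamma n_j)^{-m(m+3)},
\]
which tends to infinity with $j$. For $j=j_i$ large enough, one of the two candidates satisfies (c).

By (a), the set $X=K(\sum_i\varphi_i)$ is $1$-regular. By (b), it has the same image on $a_{j_i}\Z^d$ as $K(\varphi_1+\dots+\varphi_i)$. By (c), the sequence $\hat V_j(X)$ is unbounded. This contradicts $\hat V_j(X)\to V_1(X)$.
\end{proof}

\end{document}
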